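\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks=true,urlcolor=black,linkcolor=black,citecolor=black]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{contribution}{Contribution}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\U}{\mathcal U}
\newcommand{\C}{\mathcal C}
\newcommand{\eps}{\varepsilon}

\title{Existence of Better-than-2-EFX Allocations of Chores}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider allocations of indivisible chores that are approximately envy-free up to any chore (EFX) for $n$ agents with additive disutilities. Exact EFX allocations can fail to exist, and the best guarantee known so far, even for three agents, is the factor $2$ of Garg and Murhekar. We show that $2$ is not optimal for any number of agents: every instance has a $(2-2^{-50n})$-EFX allocation, whatever the number of chores and the disutilities. For XOS disutilities, in contrast, it is known that no factor below $2$ can be guaranteed.

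The proof cuts a price-EF1 allocation into more than $n$ pieces and removes the surplus by splitting and merging them, guided by a minimal tight set in a matching problem. We do not obtain an absolute constant below $2$. We show that an exponentially small gap is unavoidable for every method that, like ours, starts from an arbitrary price-EF1 allocation and keeps the price of each bundle at least half of the least earning.
\end{abstract}

\section{Introduction}

How should a set of indivisible tasks be divided among people who dislike them to different degrees? This is the chore division problem. We study it for \emph{additive} disutilities, where the cost of a bundle to an agent is the sum of the costs of its chores. Since envy cannot always be avoided, a standard goal is \emph{envy-freeness up to any chore} (EFX), the analogue of a notion introduced for goods in~\cite{CKMPSW19}. It asks that an agent's envy disappear as soon as any one chore is dropped from her bundle. In a $\lambda$-EFX allocation, what remains of her bundle may cost her up to $\lambda$ times as much as another agent's bundle.

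Some approximation is necessary. He and Tao~\cite{HT26} showed that EFX allocations need not exist for $n\ge4$ agents, and Qin, Fang, Li, Liu and Chen~\cite{QFLLC26} gave a four-agent instance in which no factor below $11/10$ is possible. On the positive side, the factor $O(n^2)$ of Zhou and Wu~\cite{ZW24} was reduced to $4$ by Garg, Murhekar and Qin~\cite{GMQ25}, and then to $2$ by Garg and Murhekar~\cite{GM26}, who asked whether one can go further. To our knowledge, no factor below $2$ was known for any fixed $n\ge3$. For XOS disutilities none exists in general: Christoforidis~\cite{Chr26} gave a $255$-agent instance with no $\lambda$-EFX allocation for any $\lambda<2$. Our main result is that additive disutilities behave differently.

\begin{contribution}
Every instance with $n$ agents and additive disutilities has a $(2-2^{-50n})$-EFX allocation.
\end{contribution}

The gap is very small, and we have not optimized the exponent. The point is that it depends on $n$ alone, and not on the number of chores or on the disutilities.

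Like~\cite{GM26}, we start from a theorem of Mahara~\cite{Mah25}. It provides prices and an allocation in which every agent does her best chores per unit of price, earns at least $1$, and earns at most $1$ without her most expensive chore. The factor $2$ comes from an agent who holds one chore of price about $1$ and further chores of total price about $1$, one of which is tiny. She may envy a bundle of price $1$ by a factor close to $2$, and dropping the tiny chore does not help. Nor can she simply hand the tiny chore to somebody else, since it may be very costly to all other agents. We therefore cut such a bundle into two pieces. This leaves more pieces than agents, and our second contribution is a way to remove the surplus.

\begin{contribution}
We give a polynomial-time procedure that turns a suitable family of up to $2n$ pieces into an allocation whose EFX factor is bounded away from $2$.
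\end{contribution}

The procedure does not use prices. Each agent compares every piece with her cheapest one, and calls it cheap if it costs almost as little. After some local moves, we take a minimal set of agents who have few cheap pieces between them. There are two outcomes. These agents may be able to merge all their cheap pieces, which raises the cost of their cheapest piece and reduces the problem. Otherwise they can absorb the whole surplus, and \emph{we may choose} which of them take two pieces. We choose agents who hold no tiny chores as far as possible. If we run out of them, we show that every other bundle is noticeably more costly than a cheapest piece.

The last step of the procedure uses the chore swaps of~\cite{GMQ25,GM26}. Letting agents take two cheap chores is the idea behind the EFX algorithms for at most $2n$ chores~\cite{KMS25,GMQ25}. Serving a set of agents so that they use up their whole neighborhood is in the spirit of envy-free matchings~\cite{AS22}.

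One would like an absolute constant below $2$, and ultimately the optimal factor. We prove neither. Our last result shows that repairing an arbitrary market allocation cannot give such a constant unless it abandons the lower bounds that the prices provide.

\begin{contribution}
There are instances and price-EF1 allocations with least earning $1$ such that every allocation whose bundles all have price at least $1/2$ has EFX factor at least $2-2^{-\Omega(n)}$.
\end{contribution}

The allocations we construct satisfy this price bound, so the form $2-2^{-\Theta(n)}$ of our guarantee is best possible for such methods.

\subsection{Other Related Work}

\paragraph{Restricted Instances.} Exact EFX allocations exist when there are at most $2n$ chores~\cite{KMS25}, when the agents rank the chores identically~\cite{LLW22}, when there are two types of chores~\cite{ALRS23}, and for three agents with at most eight chores~\cite{Zha26}. Existence for three agents in general is open. If all disutilities lie in $\{1,k\}$, then a $(2-1/k)$-EFX allocation exists~\cite{LWZ25}.

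\paragraph{Computation.} Murhekar~\cite{Mur26} and Qin et al.~\cite{QFLLC26} independently gave polynomial-time algorithms for $(3+\eps)$-EFX. Our result, like that of~\cite{GM26}, is algorithmic only once a price-EF1 allocation is given.

\paragraph{Beyond Additivity.} For superadditive disutilities no finite factor can be guaranteed~\cite{CS24}. For three agents with subadditive disutilities, the factor $2$ is achievable~\cite{AADM24} and no factor below $2^{1/3}$ is~\cite{Chr26}.

\section{Preliminaries}

\paragraph{Problem Instance.} There is a set $N=\{1,\dots,n\}$ of agents and a set $M$ of $m$ chores. Chore $j$ costs agent $i$ an amount $d_{ij}$, and $d_i(S)=\sum_{j\in S}d_{ij}$. We assume $d_{ij}>0$ unless stated otherwise. An \emph{allocation} is a partition $X=(X_1,\dots,X_n)$ of $M$ into possibly empty bundles. It is \emph{$\lambda$-EFX}, for $\lambda\ge1$, if
\[
d_i(X_i\setminus\{j\})\le\lambda\cdot d_i(X_h)\qquad\text{for all } i,h\in N \text{ and } j\in X_i .
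\]
An agent with at most one chore meets this condition automatically. Multiplying an agent's disutilities by a positive constant does not affect it.

\paragraph{Prices.} Let $p_j>0$ be a price for each chore, and write $p(S)=\sum_{j\in S}p_j$. The pair $(X,p)$ is a \emph{minimum-pain-per-buck} (MPB) allocation if every $j\in X_i$ minimizes $d_{ij}/p_j$ over $M$. After rescaling each agent's disutilities, this means that
\begin{equation}\label{eq:mpb}
d_{ij}\ge p_j\ \text{ for all } i,j,\qquad d_{ij}=p_j\ \text{ for } j\in X_i .
\end{equation}
The \emph{least earning} is $\rho=\min_h p(X_h)$. The pair is \emph{price-EF1} (pEF1)~\cite{BKV18} if $p(X_i)-\max_{j\in X_i}p_j\le\rho$ for every nonempty bundle $X_i$. If $m>n$, some bundle has two chores, so pEF1 implies $\rho>0$.

An instance is \emph{non-degenerate} if $\prod_{s=1}^{\ell} d_{i_sj_s}\ne\prod_{s=1}^{\ell} d_{i_{s+1}j_s}$ for all $\ell\ge2$, all distinct agents $i_1,\dots,i_\ell$ and all distinct chores $j_1,\dots,j_\ell$, where $i_{\ell+1}=i_1$.

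\begin{theorem}[{Mahara~\cite[Section~3]{Mah25}}]\label{thm:mahara}
Every non-degenerate instance with positive additive disutilities has an MPB allocation $(X,p)$ that is pEF1.
\end{theorem}

\paragraph{Chore Swaps.} The next lemma is a version of the swap framework of~\cite{GM26}. We include a proof because we need slightly different hypotheses.

\begin{lemma}\label{lem:swap}
Let $N=N_0\sqcup N_H$. Suppose that $M$ is partitioned into nonempty bundles $B_i$ for $i\in N_0$, a set $H$ of $|N_H|$ chores, and possibly empty sets $R_i$ for $i\in N_H$. Call the sets $B_i$ and the singletons $\{j\}$, $j\in H$, the \emph{cores}. Assume that
\begin{enumerate}[label=(\roman*),nosep]
\item $d_i(B_i\setminus\{j\})\le\lambda\cdot d_i(K)$ for all $i\in N_0$, all $j\in B_i$, and all cores $K\ne B_i$;
\item $d_i(R_i)\le(\lambda-1)\cdot d_i(K)$ for all $i\in N_H$ and all cores $K$.
\end{enumerate}
Then we can compute in polynomial time a $\lambda$-EFX allocation in which every bundle contains a core.
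\end{lemma}

\begin{proof}
We maintain $n$ piles, which are initially the cores. Agent $i\in N_0$ holds $B_i$, and the singletons from $H$ are unclaimed. The agents of $N_H$ now act one at a time. Agent $i$ picks a pile $P$ that is cheapest for her, adds $R_i$ to it, and holds it. If another agent held $P$, that agent takes an unclaimed pile instead. This is possible because the number of unclaimed piles always equals the number of agents who have yet to act.

An agent who ever loses her pile ends with a single chore. Consider any other agent $i$. Her pile does not change once she holds it, and the other piles only grow. If $i\in N_0$, she is therefore satisfied by (i). If $i\in N_H$, then her pile $P$ contained a core when she picked it, so $d_i(P\cup R_i)\le\lambda\cdot d_i(P)$ by (ii). Every other pile cost her at least $d_i(P)$ at that time.
\end{proof}

\section{A Framework for Going Below Factor Two}\label{sec:framework}

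We first define the objects that the procedure works with, and then describe and analyze its steps.

\begin{definition}[Configuration]\label{def:config}
A \emph{configuration} consists of the following.
\begin{itemize}[nosep]
\item A family $\U$ of $n+k$ disjoint nonempty sets of chores, called \emph{units}. The number $k\ge0$ is the \emph{surplus}. Each unit with at least two chores has an \emph{owner}, and no agent owns two units. Singleton units have no owner.
\item For each agent who is not an owner, a possibly empty set of chores, called her \emph{tail}. The units and tails together partition $M$.
\item A set $L$ of \emph{light} agents with $|L|\ge k$, and a \emph{tolerance} $\gamma_i>0$ for each $i\in L$.
\end{itemize}
The \emph{load} $Y_i$ of agent $i$ is the unit she owns, or else her tail. Let
\[
\tau_i=\min_{U\in\U}d_i(U),\qquad c_i(S)=d_i(S)/\tau_i .
\]
The configuration has \emph{slack} $\delta>0$ if the following hold.
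\begin{enumerate}[label=(C\arabic*),nosep]
\item If $i$ is an owner, then $c_i(Y_i)\le2-\delta$, and $c_i(j)\le1-\delta$ for every $j\in Y_i$.
\item If $i$ is not an owner, then $c_i(Y_i)\le1-\delta$.
\item If $i$ is light, then $c_i(Y_i)\le1+\gamma_i$ if she is an owner, and $c_i(Y_i)\le\gamma_i$ otherwise.
\end{enumerate}
\end{definition}

Thus $c_i(U)\ge1$ for every agent $i$ and unit $U$. When $k=0$, there are as many singleton units as non-owners. Lemma~\ref{lem:swap}, with the owners as $N_0$, then gives a $(2-\delta)$-EFX allocation. When $k>0$, the light agents are the ones with room to take on the surplus.

\begin{theorem}\label{thm:framework}
Suppose we are given a configuration with slack $\delta_0$ in which all tolerances equal $\gamma$, where $\delta_0\le\gamma\le2^{-24n-4}$. Then we can compute in polynomial time a $(2-2^{-15n-1}\delta_0)$-EFX allocation in which every bundle contains a unit of the given configuration.
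\end{theorem}

\subsection{Algorithm Description}

The algorithm maintains a configuration with slack $\delta$, starting from $\delta=\delta_0$. We write $O$ for the owners who are not light and $D$ for the non-owners who are not light, so that $N=L\sqcup D\sqcup O$. The agents of $A=L\cup D$ are \emph{active}.

\paragraph{Cheap Units.} Each active agent $i$ has two thresholds $a_i<b_i$, which are recomputed after every step. A unit $U$ is \emph{cheap} for $i$ if $c_i(U)\le a_i$. Let $\C(i)$ be the set of these units, and let $\C(Z)=\bigcup_{i\in Z}\C(i)$ for $Z\subseteq A$.

For $i\in L$, we set $a_i=1+\gamma_i$ and $b_i=1+3\gamma_i$. Note that the unit of a light owner is cheap for her.

For $i\in D$, let $\theta_s=1+\frac{\delta}{4}(1-2^{-s})$. Take the least $s\ge0$ such that no unit satisfies $\theta_s<c_i(U)\le\theta_{s+1}$, and set $a_i=\theta_s$ and $b_i=\theta_{s+1}$. Then $\C(i)$ contains a unit of cost $1$ and a unit from each of the $s$ earlier intervals, so $|\C(i)|\ge s+1$. Hence
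\begin{equation}\label{eq:gap}
b_i\le1+\delta/4\qquad\text{and}\qquad b_i-a_i=2^{-s-3}\delta\ge2^{-|\C(i)|-2}\,\delta\qquad\text{for } i\in D .
\end{equation}

\paragraph{Local Moves.} There are six local moves. An agent who joins $L$ always receives tolerance $\gamma$.
\begin{enumerate}[label=(M\arabic*)]
\item \emph{Relabel.} If $|L|>k$ and some light agent is an owner, remove her from $L$.
\item \emph{Widen.} If $a_i<c_i(U)\le b_i$ for some $i\in L$ and some unit $U$, multiply $\gamma_i$ by $4$.
\item \emph{Clear a tail.} Suppose $c_i(Y_h)\le b_i-1$ for some $i\in A$ and $h\in D$, where $h=i$ is allowed. If $i\in L$, multiply $\gamma_i$ by $4$. If $h\ne i$, move the tail of $h$ into the load of $i$. Add $h$ to $L$, and divide $\delta$ by $4$.
\item \emph{Combine two tails.} Suppose $i\ne h$ are light non-owners with nonempty tails, and $c_i(Y_h)\le b_i-1$. Move the tail of $h$ into that of $i$, and multiply $\gamma_i$ by $4$.
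\item \emph{Split.} Suppose a unit $U$ owned by $o\in O$ is cheap for some $i\in L$. Partition $U$ into at most four parts, each of $c_o$-cost at most $1-\delta$, and let $P$ be a part of largest $c_i$-cost. Delete $U$ from $\U$, make $P$ the tail of $o$, add $U\setminus P$ to the load of $i$, and remove $i$ from $L$.
\item \emph{Take over.} Suppose a unit $U$ owned by $o\in O$ is cheap for some $i\in D$. Do one of the following, and then divide $\delta$ by $4$.
\begin{enumerate}[label=(\alph*),nosep]
\item If $c_i(j)\le1-\delta/4$ for all $j\in U$, replace $U$ by the unit $U\cup Y_i$, owned by $i$. Agent $o$ gets an empty tail and joins $L$.
\item Otherwise, pick $j\in U$ with $c_i(j)>1-\delta/4$. Delete $U$ from $\U$, make $\{j\}$ the tail of $o$, and add $U\setminus\{j\}$ to the tail of $i$.
\end{enumerate}
\end{enumerate}
A configuration is \emph{stable} if $k\ge1$ and no local move applies. By the choice of thresholds and the conditions of the moves, a stable configuration has the following properties.
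\begin{enumerate}[label=(S\arabic*),nosep]
\item If $i\in A$ and $U\notin\C(i)$, then $c_i(U)>b_i$.
\item If $i\in A$ and $h\in D$, then $c_i(Y_h)>b_i-1>0$. The same holds if $i\ne h$ are light non-owners with nonempty tails.
\item No unit in $\C(A)$ is owned by an agent of $O$.
\item If $|L|>k$, then no light agent is an owner.
\end{enumerate}

\paragraph{Tight Sets.} For $Z\subseteq A$, let
\[
q(Z)=|Z|+\min\{k,|Z\cap L|\}.
\]
This is the largest number of units that $Z$ would need if every agent took one and up to $k$ light agents took a second. A nonempty set $Z\subseteq A$ is \emph{tight} if $|\C(Z)|\le q(Z)$. In a stable configuration $A$ itself is tight: it is nonempty because $|L|\ge k\ge1$, and (S3) gives $|\C(A)|\le n+k-|O|=q(A)$.

\begin{lemma}\label{lem:hall}
Let $Z$ be an inclusion-minimal tight set, and let $t=|\C(Z)|-|Z|$.
\begin{enumerate}[label=(\roman*),nosep]
\item If $|Z\cap L|>k$, then $t=k$. Otherwise $t\ge0$ and $t\in\{|Z\cap L|-1,\,|Z\cap L|\}$.
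\item For every $T\subseteq Z\cap L$ with $|T|=t$, all the units of $\C(Z)$ can be distributed so that each $i\in T$ receives two units of $\C(i)$ and each $i\in Z\setminus T$ receives one unit of $\C(i)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $z\in Z$. We have
\[
q(Z\setminus\{z\})+1\le|\C(Z)|\le q(Z).
\]
The first inequality follows from minimality if $|Z|\ge2$, and from $\C(z)\ne\emptyset$ if $|Z|=1$. Since $q(Z\setminus\{z\})\ge|Z|-1$, we get $t\ge0$. Removing $z$ lowers $q$ by at most two, and by exactly one if $|Z\cap L|>k$. This proves (i).

For (ii), note that $|T|\le k$. Every nonempty $Z'\subsetneq Z$ therefore satisfies $|Z'|+|Z'\cap T|\le q(Z')<|\C(Z')|$, and $|Z|+|T|=|\C(Z)|$. Now apply Hall's theorem with two copies of each agent of $T$.
\end{proof}

Given such a distribution, let $W_i$ be the union of the units that $i\in Z$ receives, together with her tail if she is a non-owner. We use these sets in one of two ways.

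\paragraph{Merging, when $|Z\cap L|\le k$.} Choose any $T$ as in Lemma~\ref{lem:hall}. It contains all of $Z\cap L$, except possibly one agent $z^*$. Delete the units of $\C(Z)$ from $\U$. For each $i\in Z$ other than $z^*$, make $W_i$ a new unit owned by $i$. If $z^*$ exists, make her a non-owner with tail $W_{z^*}$. Remove the agents of $Z$ from $L$. An agent outside $Z$ whose unit was deleted is light by (S3). She stays light and gets an empty tail. Finally, divide $\delta$ by $32^{|Z|}$.

\paragraph{Finishing, when $|Z\cap L|>k$.} By (S4), the active agents are now exactly the non-owners. Choose $T\subseteq Z\cap L$ with $|T|=k$, containing as many agents with empty tails as possible. Give $W_i$ to each $i\in Z$, and give each owner her unit. Complete the allocation by applying Lemma~\ref{lem:swap} with $N_0=Z\cup O$, with the singleton units outside $\C(Z)$ forming $H$, and with the tails of the agents of $A\setminus Z$ as the sets $R_i$.

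\begin{algorithm}[t]
\caption{Computes an approximate-EFX allocation from a configuration}\label{alg:main}
\begin{algorithmic}[1]
\While{$k\ge1$}
  \If{one of the moves (M1)--(M6) applies}
    \State Perform it
  \Else
    \State Let $Z$ be an inclusion-minimal tight set
    \If{$|Z\cap L|\le k$}
      \State Merge the units of $\C(Z)$
    \Else
      \State \Return the allocation obtained by finishing with $Z$
    \EndIf
  \EndIf
\EndWhile
\State \Return the allocation given by Lemma~\ref{lem:swap}, with the owners as $N_0$
\end{algorithmic}
\end{algorithm}

\subsection{Algorithm Analysis}

Algorithm~\ref{alg:main} puts these steps together. After any local move or merge, every unit contains a unit of the previous configuration. Hence $\tau_i$ never decreases, and an upper bound on $c_i(S)$ remains valid after the step. In the proofs below, $c_i$, $a_i$, $b_i$, $\gamma_i$ and $\delta$ denote the values \emph{before} the step. We first analyze single steps under the assumption
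\begin{equation}\label{eq:range}
\delta\le\gamma\le\gamma_i\le1/16\qquad\text{for all } i\in L,
\end{equation}
and then show in Lemma~\ref{lem:count} that it always holds.

\begin{lemma}\label{lem:local}
Assume $k\ge1$ and \eqref{eq:range}. Every local move yields a configuration with the stated slack.
\end{lemma}

\begin{proof}
This is clear for (M1) and (M2).

In (M3) with $i\in L$, and in (M4), the load of $i$ grows by at most $3\gamma_i$. So (C3) holds with tolerance $4\gamma_i$. Conditions (C1) and (C2) hold since $4\gamma_i\le1/4\le1-\delta$. In (M3) with $i\in D$ and $h\ne i$, the tail of $i$ grows by at most $\delta/4$, by \eqref{eq:gap}, and so costs at most $1-3\delta/4$. In both cases $h$ is left with an empty tail. In (M3) with $h=i$, her tail costs at most $\delta/4\le\gamma$, so she may become light.

For (M5), we first find the partition. Start from the single chores of $U$, each of $c_o$-cost at most $1-\delta$ by (C1). Unite two parts as long as their union costs at most $1-\delta$. If five or more parts remained, any two would together cost more than $1-\delta$. Then $c_o(U)>\frac52(1-\delta)\ge2-\delta$, contrary to (C1). So the partition exists, and $o$ satisfies (C2) after the move. Moreover,
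\[
c_i(U\setminus P)+\gamma_i\le\tfrac34(1+\gamma_i)+\gamma_i\le\tfrac{55}{64}\le1-\delta .
\]
Together with (C3), this shows that $i$ satisfies (C1) or (C2), as appropriate. Both $k$ and $|L|$ drop by one.

In (M6), we have $c_i(U)\le1+\delta/4$ by \eqref{eq:gap}. In case (a), the new unit costs $i$ at most $(1+\delta/4)+(1-\delta)$, and each of its chores costs her at most $1-\delta/4$. In case (b), we have $c_i(U\setminus\{j\})<\delta/2$, so the new tail of $i$ costs at most $1-\delta/2$. Also $c_o(j)\le1-\delta$ by (C1). In neither case does $k$ increase or $|L|$ decrease.
\end{proof}

\begin{lemma}\label{lem:merge}
Assume \eqref{eq:range}. Merging in a stable configuration yields a configuration with slack $32^{-|Z|}\delta$. It lowers both $k$ and $|L|$ by $|Z\cap L|$.
\end{lemma}

\begin{proof}
If an agent of $Z$ owned a unit, then she was light, so this unit was in $\C(Z)$ and has been deleted. Hence no agent owns two units. Each new unit has at least two chores, since it contains two old units or, by (S2), an old unit and a nonempty tail. We replace $|Z|+t$ units by $|Z|$ units if $t=|Z\cap L|$, and by $|Z|-1$ units if $t=|Z\cap L|-1$. So the surplus drops by $|Z\cap L|\le k$, as does $|L|$. The loads of agents outside $Z$ are unchanged or become empty, so these agents still satisfy (C1)--(C3).

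Fix $i\in Z$. We claim that every unit $U$ of the new configuration has $c_i(U)\ge b_i$. A surviving old unit is not in $\C(i)$, so (S1) applies. If $h\in T$, then $W_h$ contains two old units, so $c_i(W_h)\ge2>b_i$. If $h\in Z\cap D$, then $c_i(W_h)\ge1+c_i(Y_h)>b_i$ by (S2). This proves the claim. Thus $\tau_i$ grows by a factor of at least $b_i$, and it suffices to verify (C1) or (C2) for the cost function $c_i/b_i$.
\begin{itemize}
\item Let $i\in T$. Then $c_i(W_i)\le2a_i+\gamma_i$, and each chore of $W_i$ costs at most $a_i$. Since $\gamma_i/(1+3\gamma_i)\ge\delta/2$, we have
\[
\frac{2a_i+\gamma_i}{b_i}=2-\frac{3\gamma_i}{1+3\gamma_i}\le2-\delta,\qquad \frac{a_i}{b_i}=1-\frac{2\gamma_i}{1+3\gamma_i}\le1-\delta .
\]
\item Let $i=z^*$. Then $c_i(W_i)/b_i\le(1+2\gamma_i)/(1+3\gamma_i)\le1-\delta/2$.
\item Let $i\in Z\cap D$. Then $c_i(W_i)\le a_i+1-\delta\le2-3\delta/4$, and each chore of $W_i$ costs at most $a_i$. Using \eqref{eq:gap} and $|\C(i)|\le q(Z)\le2|Z|$, we get
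\[
\frac{a_i}{b_i}\le1-\frac{b_i-a_i}{2}\le1-2^{-2|Z|-3}\delta\le1-32^{-|Z|}\delta .\qedhere
\]
\end{itemize}
\end{proof}

\begin{lemma}\label{lem:finish}
Assume \eqref{eq:range}. Finishing in a stable configuration yields a $(2-\delta/2)$-EFX allocation in which every bundle contains a unit.
\end{lemma}

\begin{proof}
We check the hypotheses of Lemma~\ref{lem:swap} for $\lambda=2-\delta/2$. All owners are in $O$, so there are $|A|+k$ singleton units. By (S3) and Lemma~\ref{lem:hall}, the set $\C(Z)$ consists of $|Z|+k$ of them. Hence $|H|=|A\setminus Z|$, as required. Every core $K$ contains a unit, so $c_i(K)\ge1$ for all $i$. Hypothesis (ii) now follows from (C2).

We turn to hypothesis (i). An agent of $O$ has cost at most $2-\delta$. An agent $i\in Z\cap D$ has cost at most $a_i+1-\delta\le\lambda$. An agent $i\in(Z\cap L)\setminus T$ has cost at most $1+2\gamma_i\le\lambda$. An agent $i\in T$ with an empty tail holds exactly two chores, each of cost at most $a_i\le\lambda$, so she too satisfies (i).

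It remains to consider $i\in T$ with a nonempty tail. By the choice of $T$, every agent of $(Z\cap L)\setminus T$ then has a nonempty tail as well. We claim that $c_i(K)\ge b_i$ for every core $K\ne W_i$.
\begin{itemize}[nosep]
\item If $K$ is a unit outside $\C(Z)$, this is (S1).
\item If $K=W_h$ with $h\in T$, then $c_i(K)\ge2$.
\item If $K=W_h$ with $h\in Z\setminus T$, then $c_i(K)\ge1+c_i(Y_h)>b_i$ by (S2).
\end{itemize}
Finally, $c_i(W_i)\le2a_i+\gamma_i\le(2-\delta)\,b_i$, as computed in the proof of Lemma~\ref{lem:merge}.
\end{proof}

\begin{lemma}\label{lem:count}
Algorithm~\ref{alg:main} stops after $O(n^2)$ steps. Throughout the run, \eqref{eq:range} holds and $\delta\ge2^{-15n}\delta_0$.
\end{lemma}

\begin{proof}
Consider an initial part of the run in which \eqref{eq:range} holds before each step. By Lemmas~\ref{lem:local} and~\ref{lem:merge}, every step in it produces a configuration. We bound the number of steps and show that \eqref{eq:range} also holds at the end. The lemma then follows by induction.

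Give weight $1$ to each of the moves (M3), (M5) and (M6), and weight $|Z|$ to a merge. Let $\Phi=|D|+3k$. Initially $|D|\le n-k$ and $k\le n$, so $\Phi\le3n$. Each step lowers $\Phi$ by at least its weight:
\begin{itemize}[nosep]
\item (M1), (M2) and (M4) change neither $D$ nor $k$.
\item (M3) and (M6a) remove an agent from $D$.
\item (M5) and (M6b) lower $k$ by one and add at most two agents to $D$.
\item A merge removes $Z\cap D$ from $D$ and lowers $k$ by $|Z\cap L|$. It adds at most the agent $z^*\in Z\cap L$ to $D$.
\end{itemize}
So the total weight is at most $3n$. A step of weight $w$ divides $\delta$ by at most $32^w$, which gives $\delta\ge2^{-15n}\delta_0$. It also creates at most $w$ new units, where an enlarged unit counts as new. Hence at most $5n$ different sets ever occur as units.

Next, count the light non-owners with nonempty tails. Their number starts at no more than $n$, drops with each (M4), and can rise only in (M3), by one. Since (M3) occurs at most $3n$ times, (M4) occurs at most $4n$ times.

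Now fix a period during which agent $i$ stays light. Once a unit $U$ has triggered (M2) for $i$, we have $c_i(U)\le1+\gamma_i$ for the rest of the period, because $c_i(U)$ never increases and $\gamma_i$ never decreases. So (M2) is applied to $i$ at most $5n$ times in the period. Together with (M3) and (M4), her tolerance is quadrupled at most $12n$ times. Therefore $\gamma\le\gamma_i\le4^{12n}\gamma\le1/16$. As $\delta$ never increases, \eqref{eq:range} holds.

Finally, agents join $L$ only in (M3) and (M6a), so there are at most $4n$ such periods in total. Hence (M1) occurs $O(n)$ times and (M2) occurs $O(n^2)$ times.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:framework}]
By Lemma~\ref{lem:count}, the algorithm stops with $\delta\ge2^{-15n}\delta_0$. The output is $(2-\delta/2)$-EFX, by Lemma~\ref{lem:finish} if $k\ge1$ and by Lemma~\ref{lem:swap} if $k=0$. Every bundle contains a unit of the last configuration, and hence one of the first.

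The only step whose running time needs comment is the choice of $Z$. We use minimality only through the conclusions of Lemma~\ref{lem:hall}, and we need part (ii) only for the chosen set $T$. So start with $Z=A$. If some $Z\setminus\{z\}$ is tight, pass to it. Otherwise the proof of part (i) applies, and we choose $T$ and look for the distribution by bipartite matching. If there is none, we find a Hall violator $Z'\subsetneq Z$ with $|\C(Z')|<|Z'|+|Z'\cap T|\le q(Z')$, and pass to this smaller tight set. This ends within $n$ rounds.
\end{proof}

\section{Application to Price-EF1 Allocations}

\subsection{Existence of Better-than-2-EFX Allocations}

We can now prove our main result.

\begin{theorem}\label{thm:main}
Every instance with $n$ agents and nonnegative additive disutilities has a $(2-2^{-50n})$-EFX allocation.

Moreover, suppose the disutilities are positive and we are given an MPB allocation $(X,p)$ that is pEF1 with least earning $\rho>0$. Then such an allocation can be computed in polynomial time, with every bundle having price at least $\rho/2$.
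\end{theorem}

The next lemma builds the starting configuration. It cuts the bundles of $X$ at a threshold that lies in a gap between the relevant prices.

\begin{lemma}\label{lem:start}
Let $(X,p)$ be an MPB allocation that is pEF1 with least earning $1$. In polynomial time we can find a number $\sigma$ with $2^{-29n-5}\le\sigma\le2^{-24n-5}$ and a configuration with slack $\sigma$, in which all tolerances equal $2\sigma$ and every unit has price at least $1-\sigma$.
\end{lemma}

\begin{proof}
Scale the disutilities as in \eqref{eq:mpb}. For each agent $i$, let $j_i$ be a most expensive chore of $X_i$, and let $S_i=X_i\setminus\{j_i\}$. Then $p(S_i)\le1\le p(X_i)$. If $S_i\ne\emptyset$, let $j_i'$ be a most expensive chore of $S_i$.

Consider the at most $3n$ numbers $p_{j_i}$, $p(S_i)$ and $p_{j'_i}$. The open intervals $(1-3\sigma,\,1-\sigma)$, for $\sigma=3^s\cdot2^{-29n-5}$ and $s=0,\dots,3n$, are disjoint. So one of them contains none of these numbers. Fix its $\sigma$, which is in the required range because $3^{3n}\le2^{5n}$. Each of the numbers is now either \emph{low}, meaning at most $1-3\sigma$, or \emph{high}, meaning at least $1-\sigma$. We treat agent $i$ according to four cases.
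\begin{enumerate}
\item If $p_{j_i}$ is low, then $X_i$ is a unit owned by $i$. It has at least two chores, all of low price, and $p(X_i)\le2-3\sigma$.
\item If $p_{j_i}$ is high and $p(S_i)$ is low, then $\{j_i\}$ is a unit and $S_i$ is the tail of $i$.
\item If $p_{j_i}$ and $p(S_i)$ are high and $p_{j'_i}$ is low, then $\{j_i\}$ and $S_i$ are units, and $i$ is the light owner of $S_i$. This unit has at least two chores, all of low price, and $p(S_i)\le1$.
\item If all three numbers are high, then $\{j_i\}$ and $\{j_i'\}$ are units, and $i$ is a light non-owner. Her tail is $S_i\setminus\{j'_i\}$, which has price at most $\sigma$.
\end{enumerate}
Light agents contribute two units each and the others contribute one, so $k=|L|$. Every unit has price at least $1-\sigma$. By \eqref{eq:mpb}, this gives $\tau_i\ge1-\sigma$, and hence $c_i(S)\le p(S)/(1-\sigma)$ for all $S\subseteq X_i$. Conditions (C1)--(C3) now follow from
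\[
\frac{2-3\sigma}{1-\sigma}\le2-\sigma,\qquad
\frac{1-3\sigma}{1-\sigma}\le1-\sigma,\qquad
\frac{1}{1-\sigma}\le1+2\sigma,\qquad
\frac{\sigma}{1-\sigma}\le2\sigma\le1-\sigma .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We begin with the second statement. Scale the prices so that $\rho=1$. Apply Lemma~\ref{lem:start}, and then Theorem~\ref{thm:framework} with $\delta_0=\sigma$ and $\gamma=2\sigma\le2^{-24n-4}$. The resulting allocation is $\lambda$-EFX for
\[
\lambda=2-2^{-15n-1}\sigma\le2-2^{-44n-6}\le2-2^{-50n}.
\]
Each of its bundles contains a unit of price at least $1-\sigma\ge1/2$.

For the first statement, the case $m\le n$ is trivial, so let $m>n$. If the instance is positive and non-degenerate, then Theorem~\ref{thm:mahara} supplies the required pair $(X,p)$. Any nonnegative instance is a limit of positive non-degenerate ones, since degeneracy is a finite union of nontrivial polynomial conditions. There are finitely many allocations, so a single allocation is $(2-2^{-50n})$-EFX for infinitely many members of the sequence. The defining inequalities are not strict, so they pass to the limit.
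\end{proof}

\subsection{The Exponential Loss Is Inherent to the Approach}

Lemma~\ref{lem:start} already loses an exponential factor in its search for a gap. We show that no better search, and no better use of the resulting pieces, can avoid such a loss.

\begin{theorem}\label{thm:barrier}
For every $r\ge2$, there is an instance with $n=4r+2$ agents and an MPB allocation $(X,p)$ that is pEF1 with least earning $1$, such that the following holds. If an allocation is $\lambda$-EFX and all its bundles have price at least $1/2$, then $\lambda\ge2-2^{1-r}$.
\end{theorem}

\begin{proof}
Let $\eps=2^{-r}$, and let $\pi_t=1-2^{t-r-1}$ for $t=1,\dots,r+1$. Thus $\pi_1=1-\eps$, $\pi_r=1/2$, $\pi_{r+1}=0$, and $1+\pi_{t+1}=2\pi_t$. There are $r$ \emph{insiders} and $3r+2$ \emph{outsiders}. The chores are as follows.
\begin{itemize}[nosep]
\item Each insider has three \emph{private} chores, with prices $\eps$, $(1-\eps)/2$ and $(1-\eps)/2$.
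\item There are \emph{medium} chores $g_1,\dots,g_r$, where $g_t$ has price $\pi_t$.
\item There are $3r+2$ \emph{common} chores of price $1$.
\end{itemize}
An insider's disutility equals the price on her own private chores and on all medium and common chores. An outsider's disutility equals the price on the common chores. All other disutilities are $2n$. In $X$, each insider has her private chores and one medium chore, and each outsider has one common chore. This is an MPB allocation, and it is pEF1 with least earning $1$.

Take a $\lambda$-EFX allocation whose bundles all have price at least $1/2$. We may assume $\lambda<2$. Only $4r<n-1$ chores are not common. So every agent sees another bundle that contains only common chores, and this bundle costs her less than $n$. It follows that an agent who holds a chore of disutility $2n$ holds nothing else. A private chore has price below $1/2$ and cannot form a bundle by itself, so every insider holds her own private chores. Each outsider holds either a single medium chore or only common chores.

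Let $t$ be the least index such that $g_t$ is held by an insider, and call that insider $i$. If there is no such index, let $t=r+1$ and let $i$ be any insider. Without her chore of price $\eps$, agent $i$ still has disutility at least $1-\eps+\pi_t$.

If $t>1$, then $\{g_{t-1}\}$ is the bundle of an outsider. Hence
\[
\lambda\ge\frac{1-\eps+\pi_t}{\pi_{t-1}}=2-\frac{\eps}{\pi_{t-1}}\ge2-2\eps .
\]
If $t=1$, note that some outsider holds at most one chore, since there are only as many common chores as outsiders. That bundle costs $i$ at most $1$, so $\lambda\ge1-\eps+\pi_1=2-2\eps$.
\end{proof}

\begin{remark}
Theorem~\ref{thm:barrier} limits a method, and is not a lower bound for the problem itself. Its instance has $7r+2\le2n$ chores, so it has an exact EFX allocation~\cite{KMS25}. Every such allocation, however, has a bundle of price below $1/2$.
\end{remark}

\section{Discussion}

We have shown that, for every $n$, the best EFX factor that can be guaranteed to $n$ agents with additive disutilities is strictly less than $2$. For $255$ agents this separates additive from XOS disutilities~\cite{Chr26}.

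Our bound tends to $2$ as $n$ grows. The best factor that works for all $n$ simultaneously is therefore still only known to lie in $[11/10,\,2]$, and deciding whether it is less than $2$ is the main open problem. By Theorem~\ref{thm:barrier}, a positive answer that goes through price-EF1 allocations must either select a special one or allow some bundles to fall below half of the least earning. Theorem~\ref{thm:framework} may help with the second route, since it makes no reference to prices, although its own exponential losses would also have to be removed. It also remains open to match the factor $2$ in polynomial time for an arbitrary number of agents.

\end{document}
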